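\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\APT}{APT}
\DeclareMathOperator{\ind}{ind}

\title{Algebraic Torsion from Curves of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the order of algebraic torsion, in the sense of Latschev and
Wendl, for every $S^1$-invariant contact structure on the product of a
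circle and a closed surface. If the dividing set cuts the surface into two
connected pieces that are not diffeomorphic, the order is the smaller of
their first Betti numbers. This was known only when one piece is planar.
The formula extends to circle bundles whose Euler number is less than twice
the difference of the genera. When both pieces have positive genus, rational
symplectic field theory admits an augmentation. For each $m\ge2$ we thus
obtain contact $3$-manifolds whose order of algebraic torsion is exactly $m$
and whose algebraic planar torsion is infinite, answering a question of Zhou
in dimension three. Like the invariant itself, the computation presupposes
the foundations of symplectic field theory in all genera.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The symplectic field theory (SFT) of Eliashberg, Givental and Hofer
\cite{EGH} counts punctured holomorphic curves of every genus. Latschev and
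Wendl \cite{LW} regard the SFT of a closed contact manifold $(M,\xi)$ as a
complex $(\aA[[\hbar]],\D)$, in which a curve of genus $G$ with $r$ positive
ends has weight $\hbar^{G+r-1}$. They define the \emph{order of algebraic
torsion}
\[
\AT(M,\xi)=\inf\{\,m\ge0 \mid \hbar^m \text{ is exact}\,\}.
\]
This number is infinite if $(M,\xi)$ is strongly fillable, and it cannot
decrease from the negative to the positive end of an exact cobordism
\cite[Theorem~1]{LW}. Their main examples show that it takes every finite
value in dimension three.

Further examples are due to Lisi, Van Horn-Morris and Wendl \cite{LVW} and to
Moreno \cite{Mo}. Zhou \cite{Z} has recently realized every order in every
higher dimension. In all of this work the torsion comes from curves of genus
zero. Moreno and Zhou \cite{MZ1} built an analogue from such curves alone,
the \emph{algebraic planar torsion} $\APT$, whose finiteness obstructs
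augmentations of rational SFT. They note in \cite[\S1.2]{MZ2} the difficulty
of finding examples that involve higher genus, and Zhou \cite[\S1]{Z} asks
whether full SFT ever detects a filling obstruction that rational SFT misses.
We will see that it does, already in the family from which Latschev and Wendl
drew their examples.

Let $M\to\Sigma$ be a principal circle bundle over a closed connected
oriented surface, with fiber $S^1=\RR/\ZZ$. Its Euler number is
$e=-\int_\Sigma d\alpha$ for any connection form $\alpha$, so the Hopf
fibration has $e=-1$. Let $\Gamma$ be a nonempty multicurve dividing $\Sigma$
into compact surfaces $\Sigma_+$ and $\Sigma_-$ with $\p\Sigma_\pm=\Gamma$.
By Lutz \cite{Lu}, there is up to isotopy a unique invariant positive contact
structure $\xi_\Gamma$ for which the fibers are Legendrian over $\Gamma$ and
positively or negatively transverse over the interior of $\Sigma_\pm$. When
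$\Sigma_\pm$ are connected, we write $g_\pm$ for their genera and $k$ for the
number of components of $\Gamma$, so that
\[
b_1(\Sigma_\pm)=2g_\pm+k-1 .
\]
Our first result determines the invariant completely for the trivial bundle.

\begin{thm}\label{thm:product}
Let $M=S^1\times\Sigma$.
\begin{enumerate}
\item If $\Sigma_+$ and $\Sigma_-$ are connected and not diffeomorphic, then
\[
\AT(M,\xi_\Gamma)=\min\{b_1(\Sigma_+),b_1(\Sigma_-)\}.
\]
\item If they are connected and diffeomorphic, then
$\AT(M,\xi_\Gamma)=\infty$.
\item If one of them is disconnected, then $\AT(M,\xi_\Gamma)$ is $0$ when
some component of $\Sigma_\pm$ is a disk, and $1$ otherwise.
\end{enumerate}
\end{thm}

Theorem~4 of \cite{LW} is the case $g_-=0$ of part (1). The new content is
part (1) when both genera are positive; parts (2) and (3) follow readily from
\cite{LW}. The manifolds in (1) are already known not to be strongly
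fillable: by \cite[\S1.6]{LVW}, $(M,\xi_\Gamma)$ is strongly fillable exactly
when $\Sigma_\pm$ are connected and diffeomorphic and $e\ge0$.
Theorem~\ref{thm:product} shows that on trivial bundles, algebraic torsion
detects every nonfillable case.

\begin{remark}\label{rem:foundations}
As in \cite{LW} and \cite[Theorem~C]{Z}, statements about $\AT$ assume that
SFT exists in all genera with the properties described in \cite{EGH}. The
three properties we use are listed in \S\ref{sec:SFT}. Every nonzero count
that we evaluate is a count of regular embedded curves.
Theorem~\ref{thm:rational} below concerns only the rational theory, which is
constructed in \cite{MZ1}.
\end{remark}

Part (1) is a special case of a statement about arbitrary bundles.

\begin{thm}\label{thm:bundles}
If $\Sigma_+$ and $\Sigma_-$ are connected, then
\[
\AT(M,\xi_\Gamma)\ge\min\{b_1(\Sigma_+),b_1(\Sigma_-)\},
\]
and equality holds whenever $e<2|g_+-g_-|$.
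\end{thm}

When neither side is planar, curves of genus zero do not see this torsion.

\begin{thm}\label{thm:rational}
If $\Sigma_\pm$ are connected and $g_\pm\ge1$, then the rational SFT of
$(M,\xi_\Gamma)$ admits an augmentation over $\CC$. In particular
$\APT(M,\xi_\Gamma)=\infty$.
\end{thm}

\begin{cor}\label{cor:separation}
For every $m\ge2$ there are infinitely many closed contact $3$-manifolds with
$\AT=m$ and $\APT=\infty$. They have no planar torsion of any order, and none
is the negative end of a strong cobordism to an overtwisted manifold.
\end{cor}

The simplest example is $S^1\times\Sigma$ where $\Sigma$ has genus three and
$\Gamma$ is one essential separating curve; it has $\AT=2$. Besides answering
Zhou's question in dimension three, the corollary provides manifolds whose
order of algebraic torsion is strictly less than their order of planar
torsion. The existence of such manifolds was left open in the introduction
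of \cite{LW}.

Monotonicity of $\AT$ also extends the cobordism obstruction of
\cite[Corollary~1]{LW} to all genera.

\begin{cor}\label{cor:cobordisms}
Suppose both ends of an exact cobordism are of the form $(M,\xi_\Gamma)$ with
connected $\Sigma_\pm$, and the positive end satisfies $e<2|g_+-g_-|$. Then
$\min b_1(\Sigma_\pm)$ is at least as large at the positive end as at the
negative end.
\end{cor}

For connected $\Sigma_\pm$, the only nonfillable cases not settled by
Theorem~\ref{thm:bundles} are those with $e\ge2|g_+-g_-|>0$. We do not
determine $\AT$ in that range. We can prove the formula there to leading
order in $\hbar$ if the genera are far enough apart.

\begin{thm}\label{thm:leading}
Suppose $\Sigma_\pm$ are connected, $g_+>2g_-$, and $e$ is arbitrary. Then
$b_1(\Sigma_-)$ is the least $m$ for which some element of the form
$\hbar^m+O(\hbar^{m+1})$ is exact. If $\Sigma_-$ is a disk, then
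$\AT(M,\xi_\Gamma)=0$.
\end{thm}

The upper bounds are proved without finding any curves in the
symplectization. We cap off $M$ by a neighborhood of a divisor made of $k$
spheres and two disjoint surfaces of genera $g_\pm$. Near each of these two
surfaces the cap looks like a ruled surface, and we count curves through a
large number of points. When the points approach the surface of smaller
genus, there are finitely many curves, all closed and all counted positively.
When they approach the other surface, there are none. Hence a power of
$\hbar$ is exact. To get the sharp exponent we bound the number of components
of the curves that occur in between, and for this we place the points in a
small cluster.

The idea of extracting torsion from curves in a non-exact cobordism is due to
Moreno and Zhou \cite{MZ2,Z}, who use curves of genus zero. The cap is a
divisor neighborhood of the kind studied in \cite{GS,LM}. The lower bounds
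use the contact forms and the action truncation of \cite{LW}, together with
an index inequality that replaces their homological argument.

In \S\ref{sec:SFT} we state what is needed from SFT. The cap is studied in
\S\ref{sec:cap}. In \S\ref{sec:lower} we prove the lower bounds and assemble
the theorems, and \S\ref{sec:outlook} lists some open questions.

\section{Review of SFT}\label{sec:SFT}

\subsection{The basic setup}

Fix a nondegenerate contact form and an adapted almost complex structure on
the symplectization. The algebra $\aA$ is the free graded commutative algebra
over $\RR$ on variables $q_\gamma$, one for each good Reeb orbit. The
$\hbar$-linear operator $\D$ counts connected curves of index one. A curve of
genus $G$ with $r$ positive ends differentiates in the variables of its
positive ends, multiplies by those of its negative ends, and has weight
$\hbar^{G+r-1}$; see \cite[\S2]{LW} and \cite{CL}. The \emph{action} of a
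monomial is the sum of the periods of its orbits.

We assume the following properties.

\begin{enumerate}
\item[(P1)] Each coefficient is the virtual count of a compact moduli space
of holomorphic buildings \cite{BEHWZ} of virtual dimension zero. It vanishes
if this space is empty. It is the ordinary signed count if the space consists
of regular curves with one level and no nodes. Closed curves carry their
complex orientation.

\item[(P2)] An exact cobordism induces an $\hbar$-linear chain map from the
complex of its positive end to that of its negative end. This map fixes $1$
and does not increase action.

\item[(P3)] Let $Z$ be a compact symplectic manifold with concave boundary
$(M,\xi)$. Equip its completion $\widehat Z$ with a tame almost complex
structure that is adapted to our contact form near $-\infty$. Fix
$B\in H_2(Z,\p Z)$ and distinct points $y=(y_1,\dots,y_N)$ in $Z$. Consider
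buildings in the class $B$, possibly disconnected but with no constant
connected component, with $N$ marked points mapped to $y$. Weight each by the
monomial of its negative ends times
\begin{equation}\label{eq:weight}
\hbar^{\sum_i(G_i-1)},
\end{equation}
where the $G_i$ are the genera of its connected components. Let
$\Phi_B(y)\in\aA((\hbar))$ be the resulting count. For a path $y^t$ with
$t_0\le t\le t_1$, let $L_B$ be the analogous count of pairs consisting of a
parameter $t$ and a building through $y^t$. Then, up to an overall sign,
\begin{equation}\label{eq:stokes}
\Phi_B(y^{t_0})-\Phi_B(y^{t_1})=\D L_B .
\end{equation}
\end{enumerate}

Properties (P1) and (P2) are those of \cite[Remarks~3.7 and~2.2]{LW}.
Equation \eqref{eq:stokes} describes the boundary of a one-dimensional moduli
space. It is the version with marked points, included in the formalism of
\cite[\S\S2.3--2.4]{EGH}, of the identity $\D(e^A)=0$ that
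\cite[\S2.1]{LW} records for non-exact cobordisms. It holds separately for
each $B$ because gluing on a curve from the symplectization does not change a
class in $H_2(Z,\p Z)$.

\subsection{A criterion for lower bounds}

The next lemma is the argument of \cite[\S4.2]{LW}.

\begin{lemma}\label{lem:criterion}
Let $\lambda_*$ be a nondegenerate contact form for $\xi$, and let $m\ge1$.
Suppose that for every $T$ there is an exact cobordism from $\lambda_*$ at
the positive end to a form $\lambda$ at the negative end, and an adapted $J$,
with the following properties. The orbits of $\lambda$ of period less than
$T$ are nondegenerate. All counts of index one curves with no negative ends,
total action less than $T$, and $G+r-1<m$ vanish. Then no element
$\hbar^j+O(\hbar^{j+1})$ with $j<m$ is exact. In particular $\AT\ge m$.
\end{lemma}

\begin{proof}
Suppose $\D Q=\hbar^j+O(\hbar^{j+1})$ for $\lambda_*$. After discarding the
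terms of order greater than $j$, we may assume that $Q$ has action less than
some $T$. By (P2), its image $Q'$ in the complex of $\lambda$ has action less
than $T$ and satisfies the same equation. But a term of $\D Q'$ that contains
no variable $q_\gamma$ comes from curves without negative ends, so it is
divisible by $\hbar^m$.
\end{proof}

\section{Upper bounds from a symplectic cap}\label{sec:cap}

In this section $\Sigma_\pm$ are connected. Reversing the orientations of
both base and fiber exchanges $\Sigma_+$ and $\Sigma_-$ and preserves $e$, so
we may assume
\[
g:=g_-\le g_+ .
\]
We fix the constants
\[
n=5g_++|e|+1,\qquad N=2n+1-g,\qquad \kappa=2|e|+2,\qquad E=16(2n+k\kappa).
\]
Note that $N>n+|e|$.

A \emph{cycle} in a complex surface is a locally finite sum of irreducible
complex curves with positive integer multiplicities. We use two theorems of
Bishop \cite{Bi}. First, a sequence of cycles with locally bounded area has a
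subsequence converging to a cycle, both as currents and locally in the
Hausdorff sense. Second, a cycle of finite area in the complement of a
complex curve extends to a cycle across that curve.

\subsection{Interpolation in two ruled surfaces}

Let $Y_\pm$ be closed Riemann surfaces of genus $g_\pm$. Choose connected
graphs $K_\pm\subset Y_\pm$ with smooth edges, and at least one edge, whose
complements consist of $k$ open disks. By uniformization we identify both
complements with a disjoint union of unit disks
\[
\Delta=\Delta_1\sqcup\dots\sqcup\Delta_k .
\]
We write $\Delta_i(R)$ for the concentric disk of radius $R$, and $\Delta(R)$
for the union of these.

Let $L_-\to Y_-$ be the trivial line bundle, and let
$L_+=\oO(-e\,p)\to Y_+$ for a point $p\in K_+$. Put $e_-=0$ and $e_+=e$. The
ruled surface $X_\pm=\PP(L_\pm\oplus\oO)$ has a zero section $S_\pm$ of
square $-e_\pm$ and a section at infinity $S_\pm^\infty$. Both line bundles
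have canonical trivializations over $\Delta$. We call the fiber coordinate
$w$ on $L_-$ and $1/w$ on $L_+$. Then $X_+$ and $X_-$ share the open set
$\Delta\times\PP^1$, in which
\[
S_-=S_+^\infty=\{w=0\},\qquad S_+=S_-^\infty=\{w=\infty\}.
\]
The scaling $\mu_t(z,w)=(z,tw)$, $t>0$, extends to both surfaces.

A \emph{configuration} $y$ is a collection of $N$ points
$y_j=(z_j,w_j)\in\Delta_1(\frac12)\times\CC^*$ with distinct $z_j$. The first
lemma says that a suitably clustered configuration is hard to interpolate.
We give $\PP^1$ the round metric of area $2$.

\begin{lemma}\label{lem:cluster}
There is a nonempty open set of configurations with the following property.
Let $f$ be meromorphic on $\Delta_1(\frac12)$ and not identically $0$ or
$\infty$. Suppose that it has $a$ zeros and $b$ poles, and that its spherical
area, counted with multiplicity, is at most $E$. Then $f(z_j)=w_j$ for at
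most $1+a+b$ indices $j$.
\end{lemma}

\begin{proof}
Fix distinct $\zeta_1,\dots,\zeta_N\in\CC$. The nonzero rational functions
with $a'$ zeros and $b'$ poles in $\CC$ depend on $1+a'+b'$ parameters. By
Sard's theorem we can choose $w_j\in\CC^*$ so that, for all $a'$ and $b'$,
such a function takes the value $w_j$ at $\zeta_j$ for at most $1+a'+b'$
indices. We claim that for some $\delta>0$, every configuration
$(\delta\zeta_j',w_j')$ with $(\zeta',w')$ close to $(\zeta,w)$ has the
required property.

Otherwise there are $\delta_\nu\to0$, $(\zeta^\nu,w^\nu)\to(\zeta,w)$ and
counterexamples $f_\nu$. Passing to a subsequence, we may fix $a$, $b$ and
the set $I$ of interpolated indices, with $|I|>1+a+b$. The graphs of
$\zeta\mapsto f_\nu(\delta_\nu\zeta)$ have locally bounded area, so a
subsequence converges to a cycle in $\CC\times\PP^1$. This cycle consists of
vertical lines and the graph of a holomorphic map $f_\infty:\CC\to\PP^1$.
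The map has finite spherical area, so it is rational or identically $\infty$.

Let $m$ be the number of $j\in I$ for which the limit contains the vertical
line over $\zeta_j$. For the other $j\in I$ we have $f_\infty(\zeta_j)=w_j$.
If $f_\infty\equiv0$, then $m=|I|$. Each of these lines meets $\{w=\infty\}$,
so by persistence of intersections $|I|\le b$. Similarly
$f_\infty\equiv\infty$ gives $|I|\le a$. In the remaining case $f_\infty$ has
at most $a-m$ zeros and $b-m$ poles in $\CC$, whence $|I|-m\le1+a+b-2m$.
Each case contradicts $|I|>1+a+b$.
\end{proof}

Call a cycle $C$ in $X_\pm$ \emph{admissible} if it contains every $y_j$, its
intersection number with a fiber is at most $1$, and $C\cdot S_\pm=n$.

An admissible cycle consists of fibers and at most one section. If there were
no section, or if the section were $S_\pm^\infty$ or $S_\pm$, then the points
$y_j$ would lie on $N$ distinct fibers of $C$. But $C$ would then have only
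$n$ or $n+e_\pm$ fibers. Therefore
\begin{equation}\label{eq:admissible}
C=(\text{graph of a nonzero meromorphic section of }L_\pm)+(\text{fibers}).
\end{equation}

\begin{lemma}\label{lem:generic}
For almost every configuration there is an $R\in(\frac12,1)$ such that the
following hold.
\begin{enumerate}
\item The admissible cycles in $X_-$ are the graphs of finitely many maps
$f_1,\dots,f_c:Y_-\to\PP^1$ of degree $n$, with $c\ge1$. Their poles lie in
$\Delta(R)$, and each graph is regular as a curve constrained to pass
through~$y$.
\item If $e<2(g_+-g)$, then every admissible cycle in $X_+$ has more than $n$
intersections with $S_+^\infty$ over $\Delta(R)$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be an admissible cycle in $X_\pm$ with at most $n$ intersections with
$S_\pm^\infty$ over $\Delta$. In $X_-$ this condition is automatic. Let $f$
be the section in \eqref{eq:admissible}, and let $m$ be the number of points
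$y_j$ not on its graph. Suppose $f$ has $a$ zeros, and hence $a+e_\pm$ poles,
and that $b$ of the poles lie in $\Delta$. Since $C$ contains $m$ fibers over
$\Delta$,
\[
a\le n-m,\qquad b\le n-m .
\]

Fix $a$ and $b$. The poles outside $\Delta$ lie on the graph $K_\pm$, so the
polar divisor $P$ depends on at most $2b+(a+e_\pm-b)$ real parameters. If
$a\ge2g_\pm-1$, the spaces $H^0(L_\pm(P))$ form a vector bundle of rank
$a+1-g_\pm$. The sections $f$ in question are then parametrized by finitely
many manifolds of real dimension at most
\begin{equation}\label{eq:dimension}
3a+b+e_\pm+2-2g_\pm .
\end{equation}
If $a<2g_\pm-1$, we use instead that $f$ is determined up to scale by its
zeros and poles. This gives dimension at most $4a+2|e|+2$, which is less than
$2(n+1-g)\le2(N-m)$ by the choice of $n$.

By Sard's theorem, for almost every configuration a family can contain a
section through $N-m$ of the points only if its real dimension is at least
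$2(N-m)$. So $a\ge2g_\pm-1$, and \eqref{eq:dimension} gives
\[
4n+2-2g-2m\ \le\ 3a+b+e_\pm+2-2g_\pm\ \le\ 4(n-m)+e_\pm+2-2g_\pm .
\]
Hence $2m+2(g_\pm-g)\le e_\pm$. In $X_+$ this is impossible if $e<2(g_+-g)$,
which proves (2) with $\Delta$ in place of $\Delta(R)$. In $X_-$ it forces
$m=0$ and $a=b=n$. There $C$ is the graph of a map of degree $n$ with all its
poles in $\Delta$.

Since $n\ge2g$, maps $f:Y_-\to\PP^1$ of degree $n$ exist and satisfy
$H^1(f^*T\PP^1)=0$. They form a smooth variety $\mathcal M$ of dimension
$h^0(f^*T\PP^1)=N$. At $N$ general points, evaluation on $H^0(f^*T\PP^1)$ is
an isomorphism. So the evaluation morphism
\[
\mathcal M\times Y_-^N\to(Y_-\times\PP^1)^N
\]
is a dominant morphism between varieties of equal dimension. Over a dense
Zariski open set its fibers are finite, nonempty and cut out transversely.
The normal bundle of a graph is $f^*T\PP^1$, so this is the regularity
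asserted in (1).

It remains to choose $R$. For (1) there are only finitely many poles. For
(2), the admissible cycles in $X_+$ all lie in one homology class and form a
compact set. By \eqref{eq:admissible} none contains $S_+^\infty$, so their
intersection divisors with $S_+^\infty$ vary continuously. One $R<1$
therefore works for all of them.
\end{proof}

The number $c$ is known to equal $2^g$ for large $n$ \cite{BDW}, but we need
only $c\ge1$. From now on we fix a configuration $y$ and a radius $R$
satisfying both lemmas, and we put $y^t=\mu_t(y)$.

\subsection{The cap}

Let $P_\pm=Y_\pm\setminus\Delta(R)$, a copy of $\Sigma_\pm$. Give $L_-$ the
trivial Hermitian metric. Give $L_+$ a metric that agrees with its canonical
trivialization outside a small disk around $p$ in the interior of $P_+$, and
whose curvature does not change sign. These metrics extend $|w|$ to both
surfaces $X_\pm$. Put
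\[
x=\frac{|w|^2-1}{|w|^2+1}\in[-1,1].
\]
Let $\alpha$ be the connection form of the metric, normalized to equal
$d\arg w/2\pi$ on the fibers. Then $d\alpha=0$ on $Y_-$, while on $Y_+$ we
have $\int d\alpha=\deg L_+=-e$ and $\int|d\alpha|=|e|$.

Choose area forms $\sigma$ on $Y_\pm$, each of total area $k\kappa$, with
$\sigma\ge2|d\alpha|$. We require that they agree and are rotationally
symmetric on $\Delta(R')$ for some $R'>R$, that $d\alpha=0$ there, and that
each $\Delta_i(R)$ has area $1$. This is possible because
$k(\kappa-1)>2|e|$. The form
\[
\omega=\sigma+d(x\alpha)=(\sigma+x\,d\alpha)+dx\wedge\alpha
\]
is K\"ahler on $X_\pm$.

Glue $\{x<0\}\subset X_-$ and $\{x>0\}\subset X_+$ to $\Delta(R')\times\PP^1$
along their overlaps. In the resulting K\"ahler surface consider the compact
domain
\begin{equation}\label{eq:cap}
\{x\le-\tfrac12\}\ \cup\ \big(\overline{\Delta(R)}\times\PP^1\big)\ \cup\
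\{x\ge\tfrac12\}.
\end{equation}
Let $F_i$ be the fiber over the center of $\Delta_i$. The domain
\eqref{eq:cap} deformation retracts onto the divisor
\[
S=S_+\cup S_-\cup F_1\cup\dots\cup F_k .
\]

On each punctured disk of radius $R'$ put $\beta=(A-\kappa)\,d\arg z/2\pi$,
where $A(z)$ is the area of the disk of radius $|z|$. The integral of $\beta$
over $\p P_\pm$ is $k(\kappa-1)$, which is the area of $P_\pm$. So $\beta$
extends over $P_\pm$ as a primitive of $\sigma$. Thus
\[
\lambda=\beta+x\alpha
\]
is a primitive of $\omega$ on the complement of $S$. Its Liouville field is
$x\p_x$ plus a horizontal field, and the latter is $(A-\kappa)\p_A$ over the
punctured disks. It points into \eqref{eq:cap} along every boundary face. We
round the corners of \eqref{eq:cap} by enlarging it slightly, keeping the
boundary $S^1$-invariant and transverse to this field, and call the result
$Z$.

The boundary of $Z$ is concave. It is a circle bundle over the surface
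obtained by joining $P_+$ to $P_-$ by $k$ annuli. The contact form $\lambda$
is invariant and takes the value $x$ on the generator of the action. The base
is oriented like $Y_+$ along $P_+$, so the Euler number is
$-\int d\alpha=e$. By Lutz's theorem, the boundary is $(M,\xi_\Gamma)$.

Let $\widehat Z=Z\cup\big((-\infty,0]\times M\big)$, with symplectic form
$d(e^s\lambda)$ on the end. Choose a tame almost complex structure that is
the given complex structure on $Z$ and is adapted to a nondegenerate contact
form near $-\infty$. Integrating $\lambda$ over small circles around $S$
shows that every finite energy curve $C$ not contained in $S$ satisfies
\begin{equation}\label{eq:area}
\int_C\omega=C\cdot S_++C\cdot S_-+\kappa\sum_iC\cdot F_i .
\end{equation}
The same formula holds for $C=F_i$. In particular, every nonconstant curve
meets $S$.

A class in $H_2(Z,\p Z)\cong H^2(S)$ is determined by its intersection
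numbers with the components of $S$. Let $B$ be the class with
\[
B\cdot S_\pm=n,\qquad B\cdot F_i=1\quad(i=1,\dots,k).
\]

\subsection{Holomorphic curves in the cap}

Consider a building in the class $B$ through $y^t$, as in (P3). Write the
image of its top level as $C=\sum_l m_lC_l$, with $C_l$ distinct and
irreducible.

The fibers over $\Delta_1(R)$ are holomorphic spheres of square zero, and $C$
has intersection number $1$ with them. So exactly one component $C_0$ has
$C_0\cdot F_1=1$, and $m_0=1$. Over $\Delta_1(R)$ it is the graph of a map
$f$ to $\PP^1$. Every other component that meets $\Delta_1(R)\times\PP^1$ is
a fiber.

We cannot have $C_0=S_\pm$. In that case the points $y_j^t$ would lie on $N$
distinct fibers of $C$, while $S_\mp$ would not be a component, and so
$C\cdot S_\mp\ge N>n$. Hence neither $S_+$ nor $S_-$ is a component of $C$.
It follows that each $C_l$ has nonnegative intersection number with each
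component of $S$. By \eqref{eq:area}, the numbers
\[
|C_l|:=C_l\cdot(S_++S_-+F_1+\dots+F_k)
\]
satisfy
\begin{equation}\label{eq:degrees}
|C_l|\ge1,\qquad \sum_l m_l|C_l|=2n+k .
\end{equation}

We need an area bound that survives rescaling.

\begin{lemma}\label{lem:area}
For every $t>0$, the area of $C\cap Z$ with respect to $\mu_{1/t}^*\omega$ is
at most $E$.
\end{lemma}

\begin{proof}
We have $\mu_{1/t}^*\omega=\sigma+d(x_t\alpha)$, where $x_t=x\circ\mu_{1/t}$.
As a function of $x$, this $x_t$ is an increasing diffeomorphism of $[-1,1]$
with derivative $x_t'=(1-x_t^2)/(1-x^2)$. In particular $x_t'\le16/7$ on
$[-\frac34,\frac34]$, and $\int x_t'=2$. We can therefore choose a smooth
function $\psi$ on $[-1,1]$ with
\[
\psi(\pm1)=\pm1,\qquad \psi(x)=x\ \text{ for }|x|\le\tfrac34,\qquad
\psi'\ge x_t'/16 .
\]
The form $\omega_\psi=\sigma+d(\psi(x)\alpha)$ agrees with $\omega$ near
$\p Z$. We extend it by $\omega$ over the end. It also satisfies
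\eqref{eq:area}, so its integral over $C$ is $2n+k\kappa$. Since
$\sigma\ge2|d\alpha|$, we have $\omega_\psi\ge\frac1{16}\mu_{1/t}^*\omega$ on
complex lines in $Z$.
\end{proof}

\begin{prop}\label{prop:components}
For every $t>0$, a building in the class $B$ through $y^t$ has at most
\[
k+g+1-\sum_iC_0\cdot F_i\ \le\ k+g
\]
connected components.
\end{prop}

\begin{proof}
A nonconstant curve in the symplectization has a positive end. So each
connected component contains a nonconstant map in the top level, and it is
enough to bound $\sum m_l$.

Put $k_0=\sum_iC_0\cdot F_i\ge1$, and suppose that $q$ of the points $y_j^t$
lie on $C_0$. By Lemma~\ref{lem:area}, the function $f/t$ satisfies the
hypotheses of Lemma~\ref{lem:cluster}. It therefore has at least $q-1$ zeros
and poles in total, so $|C_0|\ge k_0+q-1$. The other $N-q$ points lie on
distinct fibers, each of which has $|C_l|=2$. By \eqref{eq:degrees},
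\begin{align*}
\sum_l m_l&=2n+k-\sum_l m_l(|C_l|-1)\\
&\le2n+k-(k_0+q-2)-(N-q)=k+g+1-k_0 .\qedhere
\end{align*}
\end{proof}

We now let the points approach $S_-$ or $S_+$.

\begin{prop}\label{prop:ends}
\
\begin{enumerate}
\item For small $t$ we have $\Phi_B(y^t)=c\,\hbar^{g-1}$.
\item If $e<2(g_+-g)$, then for large $t$ no building in the class $B$ passes
through $y^t$.
\item For any $e$ and large $t$, we have $\Phi_B(y^t)=O(\hbar^{g_+-g-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a sequence of buildings through $y^{t_\nu}$ with top level cycles
$C^\nu$. In the case of the lower sign let $t_\nu\to0$, and in the case of
the upper sign let $t_\nu\to\infty$. Regard the open subset
\[
\big(\Delta(R)\times\PP^1\big)\cup\{\pm x>\tfrac12\}
\]
of $Z$ as a subset of $X_\pm$. Its images under $\mu_{1/t_\nu}$ exhaust
\[
X_\pm^\circ=X_\pm\setminus\big(S_\pm^\infty|_{P_\pm}\big).
\]
The rescaled cycles pass through $y$ and have area at most $E$. A subsequence
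converges to a cycle $C'$ of finite area in $X_\pm^\circ$. Intersection
numbers with the compact curves $S_\pm$ and $F_i$ pass to the limit.

Discard any components of $C'$ that lie in $S_\pm^\infty$, and extend the
rest across $S_\pm^\infty$ by Bishop's theorem. The result is an admissible
cycle $C^\infty$ in $X_\pm$. By \eqref{eq:admissible} it already has
intersection number $1$ with every $F_i$, so nothing was in fact discarded.

\smallskip
\emph{Proof of (2).} Over $\Delta(R)$ the curve $S_+^\infty$ coincides with
$S_-$. Each $C^\nu$ has only $n$ intersections with $S_-$, all positive. So
$C^\infty$ has at most $n$ intersections with $S_+^\infty$ over $\Delta(R)$.
This contradicts Lemma~\ref{lem:generic}(2).

\smallskip
\emph{Proof of (3).} Remove from $Y_+$ small disks around the poles of the
section in $C^\infty$ and around the base points of its fibers. Over the
remaining surface, $C^\infty$ is a smooth graph of multiplicity one in
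$X_+^\circ$. For large $\nu$, the rescaled $C^\nu$ therefore contains a graph
over the same surface. The irreducible component containing this graph has
genus at least $g_+$ and has intersection number $1$ with every $F_i$. By
Proposition~\ref{prop:components} there are at most $g$ other connected
components. The exponent in \eqref{eq:weight} is thus at least $g_+-1-g$.

\smallskip
\emph{Proof of (1).} By Lemma~\ref{lem:generic}(1), $C^\infty$ is the graph
of some $f_i$, and it is a compact subset of $X_-^\circ$. For large $\nu$,
the rescaled $C^\nu$ misses the boundary of a fixed compact neighborhood of
this graph. Its part inside the neighborhood is a compact cycle through $y$
that is homologous to $C^\infty$. This part is admissible, so it is one of
the $c$ graphs. Thus $C^\nu$ contains the graph of $t_\nu f_{i'}$ for some
$i'$. That graph lies in the class $B$, so by \eqref{eq:degrees} it is all of
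$C^\nu$. Conversely, for small $t$ the graphs of $tf_1,\dots,tf_c$ lie in
$Z$, pass through $y^t$ and represent $B$.

For small $t$, then, every building consists of one of these embedded closed
curves, possibly with constant components attached. The first Chern number of
such a curve is $2-2g+2n$. In arithmetic genus $G$, the constrained moduli
space has virtual dimension
\[
2G-2+2(2-2g+2n)-2N=2(G-g).
\]
Only $G=g$ is counted. In that case any constant components would form trees
of spheres, each attached at one point and carrying at most one marked point,
which is unstable. So the moduli space consists of the $c$ graphs. They are
regular, and they count positively because the complex structure is
integrable near them. The claim follows from (P1).
\end{proof}

\subsection{The upper bounds}

\begin{prop}\label{prop:upper}
Let $m=2g+k-1=b_1(\Sigma_-)$. If $e<2(g_+-g)$, then $\hbar^m$ is exact. If
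$g_+>2g$ and $e$ is arbitrary, then an element $\hbar^m+O(\hbar^{m+1})$ is
exact.
\end{prop}

\begin{proof}
Apply \eqref{eq:stokes} to the path $y^t$, with $t_0$ small and $t_1$ large.
By Proposition~\ref{prop:components}, the exponent in \eqref{eq:weight} is at
least $-(k+g)$ for every building along the path. By (P1),
\[
Q:=c^{-1}\hbar^{k+g}L_B\in\aA[[\hbar]].
\]
Proposition~\ref{prop:ends}(1) gives, up to sign,
\[
\D Q=\hbar^{2g+k-1}-c^{-1}\hbar^{k+g}\,\Phi_B(y^{t_1}).
\]
If $e<2(g_+-g)$, the last term vanishes by Proposition~\ref{prop:ends}(2). In
general it is $O(\hbar^{g_++k-1})$ by Proposition~\ref{prop:ends}(3), and
$g_++k-1>m$ when $g_+>2g$.
\end{proof}

\section{Lower bounds for $S^1$-invariant contact structures}\label{sec:lower}

\subsection{Holomorphic curves in the symplectization}

We use the model of \cite[\S4.1]{LW}. It involves a neighborhood $U$ of
$\Gamma$, whose components have coordinates
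$(\theta,\rho)\in S^1\times(-\delta,\delta)$, with $\rho>0$ on $\Sigma_+$.
For $0<\epsilon\le\epsilon_0$ it provides a Morse function $h_\epsilon$ on
$\Sigma$, an invariant contact form $\lambda_\epsilon$ on $S^1\times\Sigma$,
and an invariant adapted $J_\epsilon$. The critical points of $h_\epsilon$
lie outside $U$, and its gradient lifts to an invariant section of the
contact structure. Over $U$, with $\phi$ the fiber coordinate,
\[
\lambda_\epsilon=f_\epsilon(\rho)\,d\theta+h_\epsilon(\rho)\,d\phi,
\qquad h_\epsilon'>0 .
\]
As $\epsilon\to0$ these functions tend to $f_0$ and $h_0$, which satisfy
$f_0h_0'-f_0'h_0>0$ near $\rho=0$. The function $f_0$ may be multiplied by
any positive constant.

To obtain Euler number $e$ we modify one component of $U$. Let $\tau(\rho)$
increase from $0$ to $1$ on a short interval in $(0,\delta)$ where
$f_0h_0'-f_0'h_0>0$. Replace $d\phi$ by $d\phi+e\tau\,d\theta$, and attach
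the rest of the bundle on the positive side using the fiber coordinate
$\phi+e\theta$. This replaces $f_\epsilon$ by $f_\epsilon+e\tau h_\epsilon$.
It changes the coefficient $f_\epsilon h_\epsilon'-f_\epsilon'h_\epsilon$ of
$\lambda_\epsilon\wedge d\lambda_\epsilon$ by $-e\tau'h_\epsilon^2$. The
coefficient of $e^{-2s}\big(d(e^s\lambda_s)\big)^2$ changes by
$-e\tau'h_s^2+O(s)$. Both coefficients stay positive if $f_0$ is taken large
and $\epsilon_0$ small. We define $J_\epsilon$ by the formula in \cite{LW},
using the new $f_\epsilon$.

The model has the following properties.

\begin{enumerate}
\item[(M1)] The form $d(e^s\lambda_s)$ is symplectic on
$(0,\epsilon_0]\times M$ \cite[Proposition~4.3]{LW}.

\item[(M2)] There are numbers $T_\epsilon$, tending to $\infty$ as
$\epsilon\to0$, such that each orbit of period less than $T_\epsilon$ either
lies over $U$ or covers the fiber $\gamma_z$ over a critical point $z$. We
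call the latter orbits \emph{vertical}. They are nondegenerate. In the
invariant trivialization their Conley--Zehnder index is $1$ if $z$ is an
extremum and $0$ if $z$ is a saddle \cite[Proposition~4.7]{LW}.

\item[(M3)] Suppose $\Sigma_\pm$ are connected and each contains just one
extremum. Then every connected building of index one with no negative ends,
with only vertical positive ends, and with action less than $T_\epsilon$ is a
regular cylinder over a gradient flow line. For each choice of ends, the
signed count of these cylinders is zero \cite[proof of Lemma~4.16]{LW}.
\end{enumerate}

These are proved in \cite{LW} for $e=0$. We checked (M1) for general $e$
above, and (M2) concerns only the region outside $U$. The proof of (M3) uses
only (M2) and the foliation by invariant holomorphic cylinders over the
gradient flow lines. That foliation is still present after the modification,
since $J_\epsilon$ remains invariant and the flow lines are unchanged.

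Given $T$, choose $\epsilon$ with $T_\epsilon>T$. As in \cite[\S4.2]{LW},
multiply $\lambda_\epsilon$ by a generic function close to $1$, and equal to
$1$ outside the part over $U$, so that all orbits of period less than $T$
become nondegenerate. Perturb $J_\epsilon$ accordingly, and call the result
$(\lambda,J)$. For curves of any given bounded genus, (M3) survives a
sufficiently small perturbation by compactness and regularity. By (M1), the
forms $e^\epsilon\lambda$ all lie below one fixed nondegenerate form
$\lambda_*$, as Lemma~\ref{lem:criterion} requires. The factor
$e^\epsilon\ge1$ only increases periods, and we omit it.

It remains to control curves with an end over $U$. We orient each of
$\Sigma_\pm$ so that the projection from the contact planes preserves
orientation.

\begin{lemma}\label{lem:index}
Suppose $\Sigma_\pm$ are connected. Let $u$ be a connected $J$-holomorphic
building of arithmetic genus $G$, with $r$ positive ends, no negative ends,
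and action less than $T$. Suppose that some end of $u$ lies over $U$. Then
there are integers $d_\pm\ge0$ with $d_++d_-\ge1$ such that
\begin{equation}\label{eq:index}
\ind(u)\le2(G+r-1)+2d_+\chi(\Sigma_+)+2d_-\chi(\Sigma_-).
\end{equation}
If $g_\pm\ge1$, then $G\ge1$.
\end{lemma}

\begin{proof}
Project $u$ to $\Sigma$ and fill in the punctures at vertical orbits. This
gives a map from a compact nodal surface whose boundary is sent into $U$. Let
$d_\pm$ be its degree over $\Sigma_\pm\setminus U$.

The Reeb field has positive $\theta$-component over $U$. So each end over $U$
projects to a positive multiple of a component of $\Gamma$, oriented as the
boundary of either side. The total boundary is $(d_++d_-)\Gamma$ in $H_1(U)$,
and hence $d_++d_-\ge1$.

To see that $d_\pm\ge0$, compute the degree at the extremum $z$ in
$\Sigma_\pm$, one component of the building at a time. Covers of
$\RR\times\gamma_z$ contribute zero. For any other component, an intersection
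with $\RR\times\gamma_z$ contributes positively. A positive end at a cover of
$\gamma_z$ contributes minus its asymptotic winding number, and a negative
end contributes its winding number. These orbits have Conley--Zehnder index
$1$, so the winding is at most $0$ at positive ends and at least $1$ at
negative ends \cite{HWZ}. All contributions are therefore nonnegative.

Trivialize $\xi$ by $\p_\rho$ over $U$, and invariantly along the vertical
orbits. In these trivializations,
\[
\ind(u)=2G-2+r+2c_1(u^*\xi)+\sum\mu_{\mathrm{CZ}},
\]
where the sum is over the ends. The bundle $\xi$ is pulled back from
$\Sigma$, and the gradient of $h_\epsilon$ is a section of it that is a
positive multiple of $\p_\rho$ over $U$. By the Poincar\'e--Hopf theorem,
\[
c_1(u^*\xi)=d_+\chi(\Sigma_+)+d_-\chi(\Sigma_-).
\]
Over $U$ the Reeb flow of $\lambda_\epsilon$ is linear on each torus
$\{\rho=\text{const}\}$, so its linearization is a path of shears in our
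trivialization. After a small perturbation, the orbits of period less than
$T$ over $U$ therefore have $|\mu_{\mathrm{CZ}}|\le1$. Together with (M2)
this gives $\sum\mu_{\mathrm{CZ}}\le r$, and \eqref{eq:index} follows.

Finally, choose a sign with $d_\pm\ne0$. There is a map of degree one from
$\Sigma$ to a closed surface of genus $g_\pm$ that collapses
$U\cup\Sigma_\mp$ to a point. Composing with it gives a map of nonzero degree
from a closed nodal surface of arithmetic genus $G$. If $g_\pm\ge1$, the
target is aspherical, so $G\ne0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:bundles} and~\ref{thm:leading}]
Assume $g_-\le g_+$ and put $m=b_1(\Sigma_-)=1-\chi(\Sigma_-)$. The upper
bounds are given by Proposition~\ref{prop:upper}. The lower bounds are
vacuous if $m=0$, so assume $\chi(\Sigma_+)\le\chi(\Sigma_-)\le0$.

For a building of index one as in Lemma~\ref{lem:index}, the inequality
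\eqref{eq:index} gives
\[
1\le2(G+r-1)+2\chi(\Sigma_-),
\]
and therefore $G+r-1\ge m$. So buildings without negative ends, of action
less than $T$ and with $G+r-1<m$, have only vertical ends. Their counts
vanish by (M3) and (P1). Lemma~\ref{lem:criterion} now gives the lower bounds
in both theorems.

If $\Sigma_-$ is a disk and $g_+>0$, we have $\D Q=1+O(\hbar)$ for some $Q$.
Setting $\hbar=0$ shows that contact homology vanishes. By
\cite[Proposition~2.9]{LW} this is equivalent to $\AT=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Part (1) is the case $e=0$ of Theorem~\ref{thm:bundles}. In part (2) the
manifold is the boundary of the Liouville domain
$\Sigma_+\times([-1,1]\times S^1)$, so $\AT=\infty$ by
\cite[Theorem~1]{LW}.

In part (3) we have $\AT\le1$ by \cite[Theorem~3]{LW}. Suppose some component
of $\Sigma_\pm$ is a disk. Since $\Gamma$ is disconnected, $\xi_\Gamma$ is
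overtwisted by Giroux's criterion \cite{Gi}, and so $\AT=0$ by
\cite[\S1.1]{LW}. If no component is a disk, then every component of $\Gamma$
is essential in $\Sigma$. By (M2), the form $\lambda$ has no contractible
orbit of period less than $T$, so there are no holomorphic planes of action
less than $T$. Lemma~\ref{lem:criterion} applies with $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
In the formalism of \cite{MZ1}, recalled in \cite[\S2]{MZ2}, an augmentation
assigns a scalar to each even monomial in the Reeb orbits. These scalars must
satisfy countably many polynomial equations. Each equation is indexed by a
collection of orbits, and involves only monomials whose action is at most the
total action of that collection. The zero assignment satisfies the equations
of action less than $T$ if all counts of genus zero curves without negative
ends and of action less than $T$ vanish.

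By Lemma~\ref{lem:index} and (M3), these counts vanish for $(\lambda,J)$.
They still vanish after a further small perturbation that makes the longer
orbits nondegenerate as well. The exact cobordism from $\lambda_*$ to
$\lambda$ induces a morphism of rational SFT that does not increase action.
Composing it with the zero assignment solves all the equations for
$\lambda_*$ of action less than $T$.

Since $T$ is arbitrary, every finite subset of the equations for $\lambda_*$
has a solution. The equations therefore generate a proper ideal in a
polynomial ring over $\CC$ in countably many variables. The quotient by a
maximal ideal containing it is a field of countable dimension over $\CC$,
hence is $\CC$. This gives an augmentation, and an augmentation forces
$\APT=\infty$ \cite[\S2.4]{MZ2}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:separation}
and~\ref{cor:cobordisms}]
For the first, take $e=0$, $g_-=1$, $k=m-1$ and any $g_+\ge2$. These
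manifolds are pairwise nondiffeomorphic, and Theorems~\ref{thm:product}
and~\ref{thm:rational} give $\AT=m$ and $\APT=\infty$. By
\cite[Theorem~1.1]{MZ2} and the discussion following it, $\APT$ is finite for
a manifold with planar torsion, and for the negative end of a strong
cobordism to an overtwisted manifold. The second corollary follows from
Theorem~\ref{thm:bundles} and \cite[Theorem~1]{LW}.
\end{proof}

\section{Outlook}\label{sec:outlook}

The hypothesis $e<2(g_+-g_-)$ enters only through
Lemma~\ref{lem:generic}(2). For larger $e$ the dimension count allows
sections of $L_+$ with poles on the graph $K_+$, and these may give rise to
curves with negative ends. The threshold appears to be geometric. When
$\Sigma_-$ is a disk it becomes $e\ge2g_+$, which is the range of Euler
numbers of the tight nonfillable circle bundles studied by Lisca and Stipsicz
\cite{LS}.

\begin{question}
Suppose $\Sigma_\pm$ are connected and $e\ge2|g_+-g_-|>0$. Is
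$\AT(M,\xi_\Gamma)$ finite? Is it equal to $\min b_1(\Sigma_\pm)$?
\end{question}

Theorem~\ref{thm:leading} would answer both parts for $g_+>2g_-$ if exactness
of $\hbar^m+O(\hbar^{m+1})$ implied exactness of $\hbar^m$. We know this
implication only for $m=0$.

Our argument relies on positivity of intersections in dimension four. In
higher dimensions, Zhou \cite{Z} has shown that all known nonfillable
examples have finite algebraic planar torsion.

\begin{question}
Is there a contact manifold of dimension at least five with $\AT<\infty$ and
$\APT=\infty$?
\end{question}

\begin{thebibliography}{BEHWZ}

\bibitem[BDW]{BDW} A.~Bertram, G.~Daskalopoulos and R.~Wentworth,
\emph{Gromov invariants for holomorphic maps from Riemann surfaces to
Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996), 529--571.

\bibitem[Bi]{Bi} E.~Bishop, \emph{Conditions for the analyticity of certain
sets}, Michigan Math. J. \textbf{11} (1964), 289--304.

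\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom.
Topol. \textbf{7} (2003), 799--888.

\bibitem[CL]{CL} K.~Cieliebak and J.~Latschev, \emph{The role of string
topology in symplectic field theory}, arXiv:0706.3284.

\bibitem[EGH]{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer,
\emph{Introduction to symplectic field theory}, Geom. Funct. Anal. (2000),
Special Volume, Part II, 560--673.

\bibitem[GS]{GS} D.~Gay and A.~Stipsicz, \emph{Symplectic surgeries and
normal surface singularities}, Algebr. Geom. Topol. \textbf{9} (2009),
2203--2223.

\bibitem[Gi]{Gi} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es
fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv.
\textbf{76} (2001), 218--262.

\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Properties of
pseudo-holomorphic curves in symplectisations II}, Geom. Funct. Anal.
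\textbf{5} (1995), 270--328.

\bibitem[LW]{LW} J.~Latschev and C.~Wendl, \emph{Algebraic torsion in contact
manifolds}, with an appendix by M.~Hutchings, Geom. Funct. Anal. \textbf{21}
(2011), 1144--1195. Numbering as in arXiv:1009.3262.

\bibitem[LM]{LM} T.-J.~Li and C.~Y.~Mak, \emph{Symplectic divisorial capping
in dimension 4}, J. Symplectic Geom. \textbf{17} (2019), 1835--1852.

\bibitem[LS]{LS} P.~Lisca and A.~Stipsicz, \emph{Tight, not semi-fillable
contact circle bundles}, arXiv:math/0211429.

\bibitem[LVW]{LVW} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On
symplectic fillings of spinal open book decompositions II: Holomorphic curves
and classification}, arXiv:2010.16330.

\bibitem[Lu]{Lu} R.~Lutz, \emph{Structures de contact sur les fibr\'es
principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27}
(1977), 1--15.

\bibitem[Mo]{Mo} A.~Moreno, \emph{Algebraic and Giroux torsion in
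higher-dimensional contact manifolds}, Algebr. Geom. Topol. \textbf{24}
(2024), 3199--3234.

\bibitem[MZ1]{MZ1} A.~Moreno and Z.~Zhou, \emph{A landscape of contact
manifolds via rational SFT}, arXiv:2012.04182.

\bibitem[MZ2]{MZ2} A.~Moreno and Z.~Zhou, \emph{RSFT functors for strong
cobordisms and applications}, arXiv:2308.00370.

\bibitem[Z]{Z} Z.~Zhou, \emph{Algebraic planar torsion in contact manifolds},
arXiv:2603.06031.

\end{thebibliography}

\end{document}
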